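\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,xcolor,enumitem}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\SM}{\operatorname{SM}}
\newcommand{\cS}{\mathcal S}
\title{A short proof of a $2.76^n$ upper bound\\ on the number of stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\SM(n)$ denote the largest number of stable matchings that $n$ men and $n$ women can have.
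Ghorbani and Mnich (2026) showed that $\SM(n)<2.81^n$, as a consequence of a bound that depends on how many stable partners each person has.
Their proof combines a case analysis in the rotation poset with weights found and verified by computer.

We give a short proof of their theorem, which also yields $\SM(n)<2.76^n$.
We discount each man's best available partner by a continuous parameter and compare the resulting weighted count with an explicit product.
The argument uses the definition of stability and elementary calculus. It needs neither rotations nor a computer.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
In an \emph{instance} of the stable matching problem there are $n\ge1$ men and $n$ women, and every person orders all people of the opposite sex strictly by preference.
A \emph{matching} $\mu$ assigns to each man $v$ a woman $\mu(v)$, bijectively.
A man and a woman \emph{block} $\mu$ if both like each other better than their partners in $\mu$, and $\mu$ is \emph{stable} if no pair blocks it.
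Two people are \emph{stable partners} if some stable matching pairs them.

We write $s(I)$ for the number of stable matchings of an instance $I$.
By the theorem of Gale and Shapley~\cite{GS}, $s(I)\ge1$.
In 1976, Knuth~\cite{Knuth} asked for the largest value $\SM(n)$ of $s(I)$ among instances with $n$ people on each side.
Even the exponential growth rate of $\SM(n)$ remains unknown.

\paragraph{Lower bounds.}
For $n$ a power of two, a construction of Irving and Leather~\cite{IL} has $\Omega(2.28^n)$ stable matchings; see~\cite{GI}.
Thurber~\cite{Thurber} reached the same base for every $n$, at the cost of a polynomial factor.

\paragraph{Upper bounds.}
Karlin, Oveis Gharan, and Weber~\cite{KGW} were the first to show that $\SM(n)$ grows at most exponentially, with base $2^{17}$.
Palmer and P\'alv\"olgyi~\cite{PP} introduced an entropy argument and stated the base $3.55$.
Kawarabayashi, Wada, and Yoneda~\cite{KWY} report that a corrected numerical evaluation of that argument gives about $4.01$, and they refine the method to prove $\SM(n)<2.999^n$.
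The best previous bound known to us is $\SM(n)<2.81^n$, due to Ghorbani and Mnich~\cite{GM}.
All of these proofs work with the rotation poset of the instance.

\paragraph{Main contribution.}
We prove the main theorem of Ghorbani and Mnich~\cite[Theorem~1]{GM} from first principles, including its dependence on the numbers of stable partners, and with $2.76$ in place of $2.81$.

\begin{introthm}
\label{thm:main}
There are explicit positive numbers $h_1,h_2,\ldots$, with $\sum_{d\ge1}h_d<\ln2.76$, that have the following property.
If man $v$ has $D_v^m$ stable partners and woman $v$ has $D_v^w$ stable partners in an instance $I$, for $v=1,\ldots,n$, then
\begin{equation*}
  s(I)\le\exp\left(\frac12\sum_{v=1}^n\left(\sum_{d=1}^{D_v^m-1}h_d+\sum_{d=1}^{D_v^w-1}h_d\right)\right).
\end{equation*}
Consequently, for every $n\ge1$,
\begin{equation*}
  \SM(n)\le\exp\left(n\sum_{d=1}^{n-1}h_d\right)<2.76^n .
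\end{equation*}
\end{introthm}

The theorem in~\cite{GM} asserts the existence of such a sequence with sum below $\ln2.81$.
Our sequence differs from the one computed there. It has a smaller sum, although it is not smaller term by term.

\paragraph{Consequences of Theorem~\ref{thm:main}.}
The usual applications of a bound on $\SM(n)$, noted in~\cite{KGW,KWY,GM}, inherit the new base.
Dean and Munshi~\cite{DM} inject the stable matchings of a roommates instance on $n$ people into those of an instance with $n$ men and $n$ women.
Gusfield~\cite{Gusfield} lists all stable matchings of $I$ in time $O(n^2+n\,s(I))$.
These two results give the following.

\begin{corollary}
A stable roommates instance on $n$ people with strict preferences has fewer than $2.76^n$ stable matchings.
The stable matchings of $n$ men and $n$ women can be listed in time $O(n\cdot2.76^n)$.
\end{corollary}

\subsection{Related works}
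Our proof uses no result from the earlier upper bounds, but it borrows ideas from two sources.

\paragraph{Weights depending on the number of stable partners.}
The closest work is~\cite{GM}.
From it we take the plan of giving each person a bounded weight that grows with their number of stable partners, and of running an induction from the man-optimal end.
We also take the idea of averaging over all pairs of the man-optimal matching: the double count in Proposition~\ref{prop:derivatives} is a version of~\cite[Lemmas~5.1 and~5.2]{GM} without rotations.

\paragraph{Upper bounds for permanents.}
Multiplying inductive bounds over the pairs of a perfect matching, and then regrouping the factors by vertices, is the central step in Schrijver's proof~\cite{Schrijver} of Br\`egman's theorem.
For permanents of nonnegative matrices, Samorodnitsky~\cite{Samorodnitsky} combines induction with the study of a maximizer, as we do here for a different polynomial.

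\subsection{Overview of the proof}
\label{sec:overview}
Ghorbani and Mnich split the stable matchings according to whether a chosen man keeps his best stable partner.
They must show that their potential drops enough in both branches.
Most of their case analysis serves to balance the two drops for rotations that involve few people.
We instead remove the best partner gradually, by letting her weight decrease from $1$ to $0$.
The rate at which the count changes involves only the matchings that \emph{keep} her, so there is just one branch to estimate.

\paragraph{The weighted count.}
A \emph{list system} $L$ for an instance $I$ gives each man $v$ a nonempty set $L_v$ of women.
Put $\ell_v=|L_v|$, and let $a_v$ be the woman whom $v$ likes best in $L_v$.
We call her the \emph{head} of $L_v$.
Let $\cS(L)$ be the set of stable matchings $\mu$ of $I$ with $\mu(v)\in L_v$ for every man $v$.
Stability always refers to the complete preferences of $I$; the lists only select which stable matchings are counted.
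For $t\in[0,1]^n$, with one coordinate for each man, define
\begin{equation*}
  Z_L(t)=\sum_{\mu\in\cS(L)}\ \prod_{v:\,\mu(v)=a_v}t_v .
\end{equation*}
We call the term indexed by $\mu$ its \emph{weight}.
Empty products equal $1$.

\paragraph{The potential.}
We bound $Z_L$ by a \emph{potential} of the form
\begin{equation*}
  B_L(t)=\prod_{v=1}^n f_{\ell_v}(t_v).
\end{equation*}
The induction asks two things of the functions $f_k$.
First, a list of length $k$ whose head has weight $0$ is in effect a list of length $k-1$, so we want $f_k(0)=f_{k-1}(1)$.
Second, suppose that the other men are matched to their heads, one at a time.
A list of length $k$ without superfluous entries is then cut to each of the lengths $1,\ldots,k-1$ exactly once.
This leads to the equation $f_k^{k-1}f_k'=f_1\cdots f_{k-1}$.

Both requirements can be met exactly.
Set $c_0=0$, $c_1=1$, and $f_1(x)=x$.
For $k\ge2$ and $x\in[0,1]$, define
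\begin{equation}
\label{eq:def-f}
  f_k(x)=\bigl(f_{k-1}(x)^k+c_{k-1}^k-c_{k-2}^k\bigr)^{1/k}
  \quad\text{and}\quad c_k=f_k(1).
\end{equation}
For example, $f_2(x)=\sqrt{1+x^2}$ and $c_2=\sqrt2$.

\begin{introthm}
\label{thm:potential}
Every list system $L$ for every instance satisfies $Z_L(t)\le B_L(t)$ for all $t\in[0,1]^n$.
\end{introthm}

To prove this, we show that a smallest counterexample satisfies $\prod_v\partial_vZ_L\le\prod_v\partial_vB_L$, where $\partial_v=\partial/\partial t_v$.
For $\lambda>1$ close to $1$, the opposite strict inequality holds at a maximum of $Z_L-\lambda B_L$.

At $t=(1,\ldots,1)$, Theorem~\ref{thm:potential} reads $|\cS(L)|\le\prod_vc_{\ell_v}$.
It then remains to bound the numbers $c_k$.

\begin{introthm}
\label{thm:sum}
The numbers $h_d=\ln(c_{d+1}/c_d)$, for $d\ge1$, are positive and satisfy
\begin{equation*}
  \sum_{d=1}^\infty h_d\le\frac{\ln2}{2}+\frac23<\ln2.76 .
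\end{equation*}
\end{introthm}

\paragraph{Organization.}
Section~\ref{sec:lists} contains the one structural fact about stable matchings that we need.
Section~\ref{sec:potential} checks the properties of the functions $f_k$ and derives Theorem~\ref{thm:main} from Theorems~\ref{thm:potential} and~\ref{thm:sum}.
These two theorems are proved in Sections~\ref{sec:comparison} and~\ref{sec:sum}, respectively.

\section{Stable partners and reduced list systems}
\label{sec:lists}
In this section we determine what matching one man to his head implies for the other men, provided that no list has a superfluous entry.

\begin{definition}
A list system $L$ is \emph{reduced} if, for every man $v$ and every $w\in L_v$, some $\mu\in\cS(L)$ has $\mu(v)=w$.
\end{definition}

The next lemma is a form of the classical opposition of interests between men and women~\cite{Knuth,GI}.

\begin{lemma}
\label{lem:heads}
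Let $L$ be a reduced list system.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item The map $v\mapsto a_v$ is a bijection from the men to the women.
  \item Let $u\ne v$ be men with $a_v\in L_u$. If $\mu\in\cS(L)$ and $\mu(v)=a_v$, then $u$ prefers $\mu(u)$ to $a_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}
\label{eq:opposition}
  \text{if $u\ne v$ and $a_v\in L_u$, then $a_v$ prefers $u$ to $v$.}
\end{equation}
Choose $\nu\in\cS(L)$ with $\nu(u)=a_v$.
Then $\nu(v)\in L_v\setminus\{a_v\}$, so $v$ prefers $a_v$ to $\nu(v)$.
Since $v$ and $a_v$ do not block $\nu$, she prefers $u$ to $v$.

If two men $u\ne v$ had the same head, then by~\eqref{eq:opposition} she would prefer each of them to the other.
This proves~(i).
In~(ii), we have $\mu(u)\ne a_v$, and $a_v$ prefers $u$ to her partner $v$ by~\eqref{eq:opposition}.
Since $u$ and $a_v$ do not block $\mu$, he prefers $\mu(u)$ to $a_v$.
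\end{proof}

\section{Building the potential}
\label{sec:potential}
We now verify that the functions in~\eqref{eq:def-f} meet the two requirements from the overview.
Derivatives at the ends of $[0,1]$ are one-sided.

\begin{lemma}
\label{lem:functions}
For every $k\ge1$, the function $f_k$ is well defined, nonnegative, and differentiable on $[0,1]$, and it has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item It increases strictly from $f_k(0)=c_{k-1}$ to $f_k(1)=c_k$.
  \item On $(0,1]$, both $f_k$ and $f_k'$ are positive, and $f_k^{k-1}f_k'=f_1f_2\cdots f_{k-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
All assertions hold for $f_1(x)=x$.
Let $k\ge2$ and assume them for smaller indices.
Then $f_{k-1}(x)\ge c_{k-2}\ge0$, with equality in the first inequality at $x=0$.
So the expression under the root in~\eqref{eq:def-f} is at least $c_{k-1}^k>0$, and equals $c_{k-1}^k$ at $x=0$.
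Hence $f_k$ is positive and differentiable, and $f_k(0)=c_{k-1}$.
Since $f_k^k-f_{k-1}^k$ is constant, on $(0,1]$ we have
\begin{equation*}
  f_k^{k-1}f_k'=f_{k-1}\cdot f_{k-1}^{k-2}f_{k-1}'=f_{k-1}\cdot f_1\cdots f_{k-2}>0 .
\end{equation*}
This gives~(ii) and the strict monotonicity in~(i).
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main} assuming Theorems~\ref{thm:potential} and~\ref{thm:sum}]
Take the numbers $h_d$ from Theorem~\ref{thm:sum}.
Since $c_1=1$, we have $\ln c_k=\sum_{d=1}^{k-1}h_d$ for all $k\ge1$.
Let $L_v$ be the set of stable partners of man $v$, so that $\cS(L)$ consists of all stable matchings of $I$.
Theorem~\ref{thm:potential} at $t=(1,\ldots,1)$ gives
\begin{equation*}
  s(I)\le\prod_{v=1}^n c_{D_v^m}=\exp\left(\sum_{v=1}^n\sum_{d=1}^{D_v^m-1}h_d\right).
\end{equation*}
Exchanging the roles of men and women gives the same bound with $D_v^w$ in place of $D_v^m$.
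The geometric mean of these two bounds is the first inequality of the theorem.
The bound on $\SM(n)$ follows because nobody has more than $n$ stable partners.
\end{proof}

\section{Comparing the weighted count with the potential}
\label{sec:comparison}
Suppose that Theorem~\ref{thm:potential} is false.
Among all counterexamples, over all instances of all sizes, fix an instance $I$ and a list system $L$ whose total length $\sum_v\ell_v$ is smallest.
We have $n\ge2$, since $Z_L(t)=t_1=B_L(t)$ when $n=1$.
Call a point $t\in[0,1]^n$ \emph{violating} if $Z_L(t)>B_L(t)$.
By assumption, such a point exists.

We first show that every entry of every list contributes to $Z_L$ at a violating point.

\begin{lemma}
\label{lem:reduced}
The list system $L$ is reduced, and every violating point lies in $(0,1]^n$.
\end{lemma}
\begin{proof}
Let $t$ be violating, and suppose that $L$ is not reduced or that some coordinate of $t$ is zero.
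Then there are a man $v$ and a woman $w\in L_v$ such that the matchings with $\mu(v)=w$ contribute nothing to $Z_L(t)$; if $t_v=0$, take $w=a_v$.
Since $Z_L(t)>B_L(t)\ge0$, she is not the only woman in $L_v$.

Obtain $L'$ from $L$ by deleting $w$ from $L_v$.
If $w\ne a_v$, put $t'=t$. If $w=a_v$, obtain $t'$ from $t$ by setting $t'_v=1$.
In both cases, each matching in $\cS(L')$ has the same weight in $Z_{L'}(t')$ as in $Z_L(t)$.
Therefore
\begin{equation*}
  Z_L(t)=Z_{L'}(t')\le B_{L'}(t')\le B_L(t).
\end{equation*}
The first inequality holds by the minimality of $L$.
The second holds because $f_{\ell_v-1}(t_v')\le c_{\ell_v-1}\le f_{\ell_v}(t_v)$ by Lemma~\ref{lem:functions}(i).
Thus $t$ is not violating, a contradiction.
\end{proof}

The next inequality is the main step of the proof.

\begin{proposition}
\label{prop:derivatives}
For every $t\in(0,1]^n$,
\begin{equation*}
  \prod_{v=1}^n\partial_vZ_L(t)\le\prod_{v=1}^n\partial_vB_L(t).
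\end{equation*}
\end{proposition}
\begin{proof}
Fix a man $v$, and let $I^v$ be the instance obtained by removing $v$ and $a_v$ from $I$.
For each man $u\ne v$, put
\begin{equation*}
  L_u^v=
  \begin{cases}
    \{w\in L_u: u\text{ strictly prefers }w\text{ to }a_v\}&\text{if }a_v\in L_u,\\
    L_u&\text{if }a_v\notin L_u .
  \end{cases}
\end{equation*}
Since $L$ is reduced, Lemma~\ref{lem:heads}(i) gives $a_u\ne a_v$, so $a_u\in L_u^v$.
Thus $L^v$ is a list system for $I^v$ in which every remaining man has the same head as before, and its total length is smaller than that of $L$.

Let $\mu\in\cS(L)$ satisfy $\mu(v)=a_v$.
Removing this pair leaves a stable matching of $I^v$, which belongs to $\cS(L^v)$ by Lemma~\ref{lem:heads}(ii).
Distinct matchings $\mu$ remain distinct.
Hence, by the minimality of $L$,
\begin{equation}
\label{eq:one-derivative}
  0\le\partial_vZ_L(t)
  =\sum_{\substack{\mu\in\cS(L)\\ \mu(v)=a_v}}\ \prod_{\substack{u\ne v\\ \mu(u)=a_u}}t_u
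  \le Z_{L^v}\bigl((t_u)_{u\ne v}\bigr)
  \le\prod_{u\ne v}f_{|L_u^v|}(t_u).
\end{equation}

Now fix $u$ and let $v$ run over the other men.
By Lemma~\ref{lem:heads}(i), $a_v$ runs once over the women other than $a_u$.
If $a_v$ is the $(j+1)$st best woman for $u$ in $L_u$, where $1\le j\le\ell_u-1$, then $|L_u^v|=j$.
For the $n-\ell_u$ choices of $v$ with $a_v\notin L_u$, we have $|L_u^v|=\ell_u$.
So Lemma~\ref{lem:functions}(ii) gives
\begin{equation*}
  \prod_{v\ne u}f_{|L_u^v|}(t_u)
  =f_1(t_u)\cdots f_{\ell_u-1}(t_u)\,f_{\ell_u}(t_u)^{n-\ell_u}
  =f_{\ell_u}'(t_u)\,f_{\ell_u}(t_u)^{n-1}.
\end{equation*}
Multiplying~\eqref{eq:one-derivative} over all $v$ and grouping the factors by $u$, we obtain
\begin{equation*}
  \prod_{v=1}^n\partial_vZ_L(t)
  \le\prod_{u=1}^n f_{\ell_u}'(t_u)\,f_{\ell_u}(t_u)^{n-1}
  =\prod_{v=1}^n\Bigl(f_{\ell_v}'(t_v)\prod_{u\ne v}f_{\ell_u}(t_u)\Bigr)
  =\prod_{v=1}^n\partial_vB_L(t).\qedhere
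\end{equation*}
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:potential}]
Since a violating point exists, we can choose $\lambda>1$ such that the continuous function $Z_L-\lambda B_L$ is positive somewhere on $[0,1]^n$.
Let $t$ maximize this function on $[0,1]^n$.
Then $t$ is violating, so all its coordinates are positive by Lemma~\ref{lem:reduced}.
Each coordinate can therefore be decreased without leaving the cube, and doing so cannot increase $Z_L-\lambda B_L$.
It follows that
\begin{equation*}
  \partial_vZ_L(t)\ge\lambda\,\partial_vB_L(t)>\partial_vB_L(t)>0
  \qquad\text{for every man }v,
\end{equation*}
where positivity comes from Lemma~\ref{lem:functions}(ii).
The product of these inequalities contradicts Proposition~\ref{prop:derivatives}.
Hence there is no counterexample.
\end{proof}

\section{Bounding the sum of the weights}
\label{sec:sum}
It remains to estimate $h_d=\ln(c_{d+1}/c_d)$.
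We compare these numbers with the terms of a telescoping series, using one elementary inequality.

\begin{lemma}
\label{lem:elementary}
For every $y\ge1$, we have $e^{1-y}+e^{1-1/y}\ge2$.
\end{lemma}
\begin{proof}
Equality holds at $y=1$.
The derivative of the left-hand side is $e^{1-y}\bigl(e^{g(y)}-1\bigr)$, where $g(y)=y-1/y-2\ln y$.
It is nonnegative for $y\ge1$, because $g(1)=0$ and $g'(y)=(1-1/y)^2\ge0$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:sum}]
Each $h_d$ is positive by Lemma~\ref{lem:functions}(i), and $h_1=\frac12\ln2$.
Taking $k=d+1$ and $x=1$ in~\eqref{eq:def-f} gives $c_{d+1}^{d+1}=2c_d^{d+1}-c_{d-1}^{d+1}$.
Dividing by $c_d^{d+1}$, we get
\begin{equation}
\label{eq:recurrence}
  e^{(d+1)h_d}=2-e^{-(d+1)h_{d-1}}\qquad\text{for }d\ge2 .
\end{equation}
We prove by induction that
\begin{equation}
\label{eq:h-bound}
  h_d\le\frac{2}{(d+1)(d+2)}\qquad\text{for }d\ge2 .
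\end{equation}
For $d=2$, we have $e^{3h_2}=2-2^{-3/2}<1.647<e^{1/2}$, so $h_2<1/6$.
For $d\ge3$, the induction hypothesis says that $(d+1)h_{d-1}\le2/d$.
Then~\eqref{eq:recurrence} and Lemma~\ref{lem:elementary} with $y=(d+2)/d$ give
\begin{equation*}
  e^{(d+1)h_d}\le2-e^{-2/d}\le e^{2/(d+2)},
\end{equation*}
which is~\eqref{eq:h-bound}.
Summing over $d$ yields
\begin{equation*}
  \sum_{d=1}^\infty h_d
  \le\frac{\ln2}{2}+\sum_{d=2}^\infty\left(\frac2{d+1}-\frac2{d+2}\right)
  =\frac{\ln2}{2}+\frac23
  =\frac16\ln\bigl(8e^4\bigr).
\end{equation*}
Finally, $e^4<55$ and $2.76^3>21$, so $8e^4<440<21^2<2.76^6$.
Thus the sum is less than $\ln2.76$.
\end{proof}

\end{document}
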